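# A closed formula for the Chern numbers of generalised Kummer varieties and Hilbert schemes of K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate every complex genus on every generalised Kummer variety in closed form. We also prove that the cobordism classes of these varieties and of the Hilbert schemes of points on a K3 surface are related by a single differential equation. As applications, all signed Chern character numbers of $K3^{[n]}$ are positive, as are the Chern numbers $c_2^ac_4^bc_{2j}$ of both series. Finally, all Chern numbers of the Kummer variety of dimension $2n-2$ are divisible by $n^3$.

## 1. Introduction

Let $K_n=A^{[[n]]}$ be the generalised Kummer variety of dimension $2n-2$ of an abelian surface $A$. Let $S$ be a projective K3 surface, and put $D=q\,d/dq$.

Let $\phi$ be a complex genus with characteristic series $f$. A line bundle $L$ on a surface $X$ induces a line bundle $L_n$ on $X^{[n]}$, by descending $L^{\boxtimes n}$ to the symmetric product. Put
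$$H(X,L)=\sum_n q^n\int_{X^{[n]}}f(T)\,e^{c_1(L_n)}.$$

### Previous results

Nieper-Wißkirchen [N1, Theorem 1] proved that, if $c_1(X)^2\ne0$, then
$$\sum_{n\ge1}\phi(K_n)q^n=\frac1{c_1(X)^2}\,D^2\log\frac{H(X,\omega_X)\,H(X,\omega_X^{-1})}{H(X,\mathcal O_X)^2}.\tag{1}$$
The right side is not evaluated there in general. It is computed by torus localisation for $n\le 8$, and the resulting Chern numbers are observed to be positive and divisible by $n^3$.

Closed formulas are known for particular genera, among them the $\chi_y$-genus [GS], the square root of the Todd genus [Sa] and the elliptic genus [N2].

The strongest results on general Chern numbers that I know of are due to Oberdieck, Song and Voisin [OSV]:

- They compute the top Chern character number for both series, and the products of two Chern characters for Kummer varieties.
- They deduce that each series freely generates the ring of rational cobordism classes with vanishing odd Chern numbers.
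- They prove that the signed Chern character numbers of Kummer varieties are positive, and they raise the same question for all hyperkähler manifolds (see also [L]).

The recent preprint [Q] studies generating series of Chern character numbers of Hilbert schemes. Its §5.3 leaves open the general case involving even Chern characters.

### New results

Write the Chern roots of a holomorphic symplectic manifold $X$ as $\pm x_1,\dots,\pm x_d$. Then $c_{2k}$ is the $k$-th elementary symmetric function of the $-x_i^2$. The corresponding power sums are
$$p_k=\sum_i(-x_i^2)^k=(-1)^k\tfrac{(2k)!}{2}\,\mathrm{ch}_{2k}(T_X).$$
Define $t_k$ by $\log(f(x)f(-x))=\sum_{k\ge1}t_k(-x^2)^k$. Then
$$\phi(X)=\int_X\exp\Big(\sum_k t_kp_k\Big).$$
We treat the $t_k$ as indeterminates, so that $\phi(X)$ records all Chern numbers of $X$. For $i,j\ge0$ put
$$\kappa_{ij}(s)=\sum_{m\ge1}\binom{2m}{m+i+j}\binom{2m}{m+i-j}t_ms^m,$$
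$$R(s)=\kappa_{00}+\sum_{l\ge1}(-2)^l\sum_{j_1,\dots,j_l\ge1}j_1\cdots j_l\;\kappa_{0j_1}\kappa_{j_1j_2}\cdots\kappa_{j_l0}.$$
Each coefficient of $R$ is a finite sum.

**Theorem 1.** *For every genus $\phi$ and every $n\geq1$,*
$$\boxed{\ \phi(K_n)=n\,[s^{n-1}]\,\frac{e^{nR(s)}}{1-sR'(s)}\ }$$

For example,
$$R=4t_1s+(36t_2-2t_1^2)s^2+(400t_3-64t_1t_2)s^3+\cdots.$$
On $K_4$ this gives $p_1^3=30208$, $p_1p_2=16640$ and $p_3=11200$, in agreement with the table in [N1].

Next put
$$P=\sum_{n\ge1}\frac{\phi(K_n)}{n^3}q^n,\qquad U=D^2P,\qquad G=\log\sum_{n\ge0}\phi(S^{[n]})q^n,$$
and denote the coefficients of these series by $P_n,U_n,G_n$. Formula (1) excludes K3 surfaces. Nevertheless, their Hilbert schemes determine the Kummer classes by an explicit rule, and conversely.

**Theorem 2.** *For every genus, and hence in the rational cobordism ring,*
$$\boxed{\ D^2U-DU=2U\,D^2G-DU\cdot DG\ }$$
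*Equivalently,*
$$n(n+1)U_{n+1}=\sum_{m=1}^n m(3m-n-1)\,G_mU_{n+1-m}\qquad(n\ge1).$$

Together with Theorem 1 this evaluates every genus of $S^{[n]}$. With $D^{-1}q^\nu=q^\nu/\nu$, the solution is
$$DG=\tfrac12U^{1/2}\,D^{-1}\big(U^{-3/2}(D^2U-DU)\big).$$

The next theorem describes multiplication by $p_k$. Define $u=\sum u_kz^{2k}$, $v=\sum v_kz^{2k}$ and $g=\sum g_kz^{2k}$ by
$$D^2u=z^2Uu,\qquad v=u^2,\qquad Dg=14uD^2u-10(Du)^2-2uDu,$$
with $u=1$ and $g=0$ at $q=0$. Write $\partial_k=\partial/\partial t_k$.

**Theorem 3.** *For $k\geq1$,*
$$\partial_kP=\tfrac{(2k)!}{2}\,Dv_{k+1},\qquad \partial_kG=(2k)!\,(v_k\,DG+g_k).$$

**Theorem 4.** *Let $X$ be $S^{[d]}$ or $K_{d+1}$. Suppose $j,b,l\ge0$, $k_i\ge1$ and $j+2b+k_1+\dots+k_l=d$. Then*
$$\int_Xc_{2j}\,c_4^{\,b}\,p_{k_1}\cdots p_{k_l}>0.$$
*In particular, $(-1)^d\int_{S^{[d]}}\mathrm{ch}_{2k_1}\cdots\mathrm{ch}_{2k_l}>0$ whenever $\sum k_i=d$, and all Chern numbers $c_2^ac_4^bc_{2j}$ of both series are positive.*

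The Kummer case with $j=b=0$ is the positivity result of [OSV]. Theorem 4 answers their question on Chern characters for $K3^{[d]}$ type. I do not prove that all monomial Chern numbers are positive: monomials with two factors of index at least $6$ are not covered.

**Theorem 5.** *For all $n$, every Chern number of $K_n$ is divisible by $n^3$.*

### Inputs and method

Besides (1) and standard torus localisation on Hilbert schemes (see [Na]), we use two published results:

- The series $\log H(X,\mathcal O_X)$ is a linear function of $c_1(X)^2$ and $c_2(X)$ [EGL].
- The Euler numbers satisfy $e(K_n)=n^3\sigma(n)$, where $\sigma(n)=\sum_{m\mid n}m$, and $\sum e(S^{[n]})q^n=\prod(1-q^m)^{-24}$ (see [GS]).

We study a sum over partitions of Nekrasov–Okounkov type [NO]. The tools are Kerov's interlacing coordinates [K] and a loop equation of the kind introduced by Nekrasov [Ne] (see also [BGG]). The idea of exploiting translation invariance to obtain a wave equation is modelled on M. G. Krein's method for convolution equations on an interval. All arguments take place in rings of formal series.

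If $t_k$ has weight $k$, then $\phi(X)$ is homogeneous of weight $\frac12\dim X$. In §§2–6 we may therefore work with an arbitrary finite set of variables $t=(t_1,\dots,t_{k_0})$. Put
$$\Psi(x)=\sum_k t_kx^{2k}.$$
Only $f(x)f(-x)$ matters for our theorems, so we take $f(x)=\exp\big(\tfrac12\Psi(\sqrt{-1}\,x)\big)$.

## 2. Reduction to partitions

Let $(\mathbb C^*)^2$ act on $\mathbb C^2$ with tangent weights $\epsilon_1,\epsilon_2$. With auxiliary variables $a_0,a_1,\dots$, define by localisation
$$Z(\epsilon_1,\epsilon_2;q)=\sum_nq^n\int_{(\mathbb C^2)^{[n]}}f(T)\exp\Big(\sum_j a_j\,\mathrm{ch}_j(\mathcal O^{[n]})\Big).$$
The coefficient of each monomial in $q,t,a$ in $\log Z$ is a homogeneous symmetric rational function of $\epsilon_1,\epsilon_2$. The following fact is standard, and we include a proof.

**Lemma 6.** *The coefficients of $\epsilon_1\epsilon_2\log Z$ are polynomials in $\epsilon_1,\epsilon_2$.*

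*Proof.* Let $X$ be a smooth projective toric surface, and let $L$ be an equivariant line bundle with weight $l_p$ at the fixed point $p$. Form the analogous series for $X$, with $e^{c_1(L_n)}$ inserted. By localisation its logarithm is
$$\sum_p\log Z(\epsilon_{p,1},\epsilon_{p,2};qe^{l_p}).\tag{2}$$
Since $X^{[n]}$ is compact, the coefficients of (2) are power series in $\epsilon_1,\epsilon_2$.

Take $X=\mathbb P^1\times\mathbb P^1$. Let $L_i$ be pulled back from the $i$-th factor, with weights $\epsilon_i$ at $0$ and $0$ at $\infty$. Add (2) for $L_1\otimes L_2$ and $\mathcal O$, and subtract it for $L_1$ and $L_2$. Only the point $(0,0)$ survives. Hence
$$(e^{n\epsilon_1}-1)(e^{n\epsilon_2}-1)\,[q^n]\log Z$$
has power series coefficients. Taking the terms of lowest degree proves the lemma. ∎

At $a=0$ only even degrees occur, so
$$\epsilon_1\epsilon_2\log Z=F_0+\epsilon_1\epsilon_2F_1+(\epsilon_1+\epsilon_2)^2F_2+(\text{degree}\ge4).$$
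The degree zero part of (2) gives, for toric $X$,
$$\log H(X,L)=\tfrac12c_1(L)^2D^2F_0+c_2(X)F_1+c_1(X)^2F_2 .$$
Formula (1) for $\mathbb P^2$ and the linearity theorem of [EGL] now give
$$P=DF_0,\qquad G=24F_1.\tag{3}$$

Specialise to $\epsilon_1=-\epsilon_2=\sqrt{-1}\,\hbar$. The fixed points are indexed by partitions $\lambda$. Write $h$ and $c$ for the hook length and content of a box. The tangent weights are $\pm\sqrt{-1}\,\hbar h$, and the weights of $\mathcal O^{[n]}$ are $\sqrt{-1}\,\hbar c$. Thus at $a=0$,
$$Z=\sum_\lambda w(\lambda),\qquad w(\lambda)=\prod_{\square\in\lambda}\frac{q\,e^{\Psi(\hbar h)}}{(\hbar h)^2},\qquad \log Z=\hbar^{-2}F_0+F_1+O(\hbar^2).$$
Write $\langle\,\cdot\,\rangle=Z^{-1}\sum_\lambda w(\lambda)(\,\cdot\,)$.

For a function $a(\xi)$ define
$$\hat\mu_\lambda(a)=\sum_{\square\text{ addable}}a(\hbar c)-\sum_{\square\text{ removable}}a(\hbar c).$$
Adding boxes one at a time shows that
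$$\hat\mu_\lambda(a)=a(0)+\sum_{\square\in\lambda}(\Delta a)(\hbar c),\qquad \Delta a(\xi)=a(\xi+\hbar)-2a(\xi)+a(\xi-\hbar).$$
So the moments $\hat\mu(\xi^j)$, $j\ge1$, are $\mathbb Q[\hbar^2]$-linear combinations of the quantities $\hbar^2\sum_\square(\hbar c)^i$. Cumulants of the sums $\sum_\square(\hbar c)^i$ are, up to constants, derivatives of $\log Z$ in the auxiliary variables. By Lemma 6, a joint cumulant of $m$ moments is therefore $O(\hbar^{2m-2})$.

Transposing partitions shows that these cumulants are even in $\hbar$ and invariant under $\xi\mapsto-\xi$. We may thus define linear forms $\mu,\mu_1$ and a symmetric bilinear form $C$ by
$$\langle\hat\mu(a)\rangle=\mu(a)+\hbar^2\mu_1(a)+O(\hbar^4),$$
$$\operatorname{Cov}(\hat\mu(a),\hat\mu(b))=\hbar^2C(a,b)+O(\hbar^4).$$
All higher cumulants are $O(\hbar^4)$. Consequently, coefficientwise in any formal parameters in $a$,
$$\begin{aligned}\langle e^{\hat\mu(a)}\rangle&=e^{\mu(a)}\Big(1+\hbar^2\big(\mu_1(a)+\tfrac12C(a,a)\big)\Big)+O(\hbar^4),\\ \operatorname{Cov}(e^{\hat\mu(a)},\hat\mu(b))&=\hbar^2e^{\mu(a)}C(a,b)+O(\hbar^4).\end{aligned}\tag{4}$$
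Since $\hat\mu(1)=1$, $\hat\mu(\xi)=0$ and $\hat\mu(\xi^2)=2\hbar^2|\lambda|$, we have
$$\begin{gathered}\mu(\xi^2)=2P,\qquad\mu_1(\xi^2)=2DF_1,\\ C(1,a)=C(\xi,a)=0,\qquad C(\xi^2,a)=2D\mu(a).\end{gathered}\tag{5}$$

Finally, put $V=\sum_\square\tau^c$ and $\bar V=\sum_\square\tau^{-c}$. The standard formula for the tangent character reads
$$\sum_\square(\tau^h+\tau^{-h})=V+\bar V+(\tau-2+\tau^{-1})V\bar V.$$
With $\tau=e^{\hbar z}$ this becomes
$$\hat\mu(e^{z\xi})\,\hat\mu(e^{-z\xi})=1+8\sinh^2(\hbar z/2)\sum_\square\cosh(z\hbar h).\tag{6}$$

## 3. The loop equation

Put
$$\ell=\log(x-\xi)=\log x-\sum_{j\ge1}\frac{\xi^j}{jx^j},\qquad \tilde\ell=\Psi(x-\xi)-\ell.$$
All our linear forms act on the variable $\xi$. Define
$$Y_\lambda(x)=e^{\hat\mu_\lambda(\ell)}=\frac{\prod_{\rm addable}(x-\hbar c)}{\prod_{\rm removable}(x-\hbar c)},\qquad \tilde Y_\lambda(x)=q\,e^{\Psi(\hbar)}e^{\hat\mu_\lambda(\tilde\ell)}.$$

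**Lemma 7.** *For every polynomial $a$, the coefficients in $q,t$ of*
$$\langle Y_\lambda+\tilde Y_\lambda\rangle\qquad\text{and}\qquad\big\langle Y_\lambda\,\hat\mu_\lambda(a)+\tilde Y_\lambda\,\big(\hat\mu_\lambda(a)+\Delta a(x)\big)\big\rangle$$
*are polynomials in $x$.*

*Proof.* Let $\nu$ be obtained from $\lambda$ by adding a box with $\hbar c=x_0$. Then
$$\hat\mu_\nu(a)=\hat\mu_\lambda(a)+\Delta a(x_0).\tag{7}$$
Subtract (6) for $\lambda$ from (6) for $\nu$. The result says that, for every even function $\psi$ on $\hbar\mathbb Z$,
$$\sum_{\square\in\nu}\psi(\hbar h)-\sum_{\square\in\lambda}\psi(\hbar h)=\hat\mu_\lambda(\psi(x_0-\xi))-\psi(0)+\psi(\hbar).$$
Reading this as an identity of multisets, we obtain
$$\frac{w(\nu)}{w(\lambda)}=\frac{q\exp\big(\Psi(\hbar)+\hat\mu_\lambda(\Psi(x_0-\xi))\big)}{\hbar^2\,Y_\lambda'(x_0)^2}.$$
Also $Y_\nu=Y_\lambda\cdot\big(1-\hbar^2/(x-x_0)^2\big)$, so $\operatorname{Res}_{x_0}Y_\nu=-\hbar^2Y'_\lambda(x_0)$. Therefore
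$$w(\nu)\operatorname{Res}_{x_0}Y_\nu+w(\lambda)\operatorname{Res}_{x_0}\tilde Y_\lambda=0.$$
All poles are simple, and they cancel in these pairs. By (7), the same cancellation occurs in the second expression. ∎

We expand in $1/x$ and use the rings
$$\Bbbk=\mathbb Q[[q,z,t]],\qquad\mathcal O=\mathbb Q[x][[q,z,t]],\qquad\mathcal A=\mathbb Q[x^{\pm1}][[q,z,t]]=\mathcal O\oplus\mathcal A_-.$$
Here $\mathcal A_-$ consists of the series with only negative powers of $x$. The notation $O(x^{-m})$ means that only exponents $\le-m$ occur.

The weights $w(\lambda)$ have degree zero for the grading $\deg x=\deg\hbar=1$, $\deg q=2$, $\deg t_k=-2k$. By homogeneity, the $\hbar$-coefficients considered below lie in $\mathcal A$, apart from explicit terms $\log x$ and $\log q$.

Write $\partial=\partial/\partial x$. Let
$$\mathcal K:\Bbbk\log x\oplus\mathcal A_-\to\mathcal O$$
be the continuous $\Bbbk$-linear map with $\mathcal K(\partial^j\log x)=\partial^j\Psi(x)$. It commutes with $\partial$ and $D$. By Taylor's formula it sends $\ell$ to $\Psi(x-\xi)$. Put $\mathcal J=2-\mathcal K$ and
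$$\eta=\mu(\ell)=\log x-Px^{-2}+O(x^{-4}),\qquad \tilde\eta=\log q+\mathcal K\eta-\eta,$$
$$Y=e^\eta,\qquad\tilde Y=e^{\tilde\eta}.$$
By (4), the leading order of Lemma 7 is
$$T:=Y+\tilde Y\in\mathcal O.\tag{8}$$

## 4. Proof of Theorem 1

### Solving (8)

Equation (8) has at most one solution $\eta\in\log x+qx^{-1}\mathcal A_-$. Indeed, suppose two solutions differ by $q^nd_n+O(q^{n+1})$. Since $\tilde Y$ has a factor $q$, equation (8) forces $xd_n\in\mathcal O$. But $d_n=O(x^{-2})$, so $d_n=0$.

To construct the solution, define $R_i(s)$ for $i\ge0$ by
$$R_i=\kappa_{i0}-2\sum_{j\ge1}j\,\kappa_{ij}R_j.$$
Iteration solves this system and gives $R_0=R$. Each $R_i$ is divisible by $s^i$ and vanishes at $t=0$, and $R_i=0$ for $i>k_0$. Define $s=s(q)$ by $s=qe^{R(s)}$, and put
$$r=x\sqrt{1-4s/x^2},\qquad y=\frac{x+r}2,\qquad\bar y=\frac{x-r}2=\frac sy,$$
$$E(y)=\exp\sum_{j\ge1}R_js^{-j}y^{2j}.$$

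**Lemma 8.** *We have $Y=yE(\bar y)$ and $\tilde Y=\bar yE(y)$.*

*Proof.* Let $\eta^*=\log(yE(\bar y))$, which lies in $\log x+qx^{-1}\mathcal A_-$. Then $\eta^*=\mu^*(\ell)$, where $\mu^*(a)=[x^{-1}]\,a(x)\,\partial\eta^*$. The substitution $y=\sqrt s\,\omega$ gives $x=\sqrt s(\omega+\omega^{-1})$ and
$$\mu^*(a)=[\omega^0]\;a\big(\sqrt s(\omega+\omega^{-1})\big)\Big(1-2\sum_{j\ge1}jR_j\omega^{-2j}\Big).$$
For $\xi=\sqrt s(\omega_1+\omega_1^{-1})$ we have
$$x-\xi=\sqrt s\,\omega\,(1-\omega_1\omega^{-1})(1-\omega_1^{-1}\omega^{-1}).$$
In $\Psi(x-\xi)$ the exponents of $\omega$ and $\omega_1$ therefore have equal parity. By the binomial theorem, the coefficient of $\omega^{2i}\omega_1^{2j}$ is $\kappa_{|i|,|j|}$. Hence
$$\mathcal K\eta^*=\mu^*(\Psi(x-\xi))=\sum_{i\in\mathbb Z}R_{|i|}\omega^{2i}=R+\log E(y)+\log E(\bar y).$$
It follows that $qe^{\mathcal K\eta^*-\eta^*}=\bar yE(y)$. The sum $yE(\bar y)+\bar yE(y)$ is symmetric in $y,\bar y$, so it lies in $\mathcal O$. By uniqueness, $\eta=\eta^*$. ∎

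### Leading poles

Symmetric expressions in $y,\bar y$ lie in $\mathcal O$, and antisymmetric ones lie in $r\mathcal O$. So Lemma 8 gives
$$Y-\tilde Y=rM,\qquad \zeta:=\eta-\tilde\eta\in\log(y/\bar y)+r\mathcal O,\qquad\partial\zeta=B/r,$$
with $M,B\in\mathcal O$. The series $M$, $B$ and $T/x$ are even in $x$. They are units of $\mathcal O$, because at $t=0$ they equal $1$, $2$ and $1$. Note also that $\zeta=\mathcal J\eta-\log q$.

Division by $r^2=x^2-4s$ shows that $\mathcal O/r^2\mathcal O$ is free over $\Bbbk$ with basis $1,x$. In particular, $x$ is not a zero divisor in this quotient.

Put
$$\beta=\frac{Ds}{s}=\frac1{1-sR'(s)}.$$
The derivation $\delta=D+\frac\beta2x\partial$ multiplies both $x$ and $r$ by $\beta/2$. So it preserves every $r^m\mathcal O$, and $\delta\zeta\in r\mathcal O$. Using $D=\delta-\frac\beta2x\partial$ and $\partial r=x/r$, we find
$$\begin{aligned}
\partial^2\zeta&\equiv-xB\,r^{-3}&&\pmod{r^{-1}\mathcal O},\\
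D\partial\zeta&\equiv\tfrac12\beta x^2B\,r^{-3}&&\pmod{r^{-1}\mathcal O},\\
D^2\zeta&\equiv-\beta^2s\,xB\,r^{-3}&&\pmod{r^{-1}\mathcal O},\\
D\partial^2\zeta&\equiv-\tfrac32\beta x^3B\,r^{-5}&&\pmod{r^{-3}\mathcal O}.
\end{aligned}\tag{9}$$

Define
$$\mathcal W=\{d\in\mathcal A_-:\ \mathcal Jd\in r^{-3}\mathcal O\}.$$
By (9), this $\Bbbk$-module contains $\partial^2\eta$, $D\partial\eta$ and $D^2\eta$.

**Lemma 9.** *If $d\in\mathcal W$ and $d=O(x^{-4})$, then $d=0$.*

*Proof.* Suppose $d_n$ is the first nonzero $q$-coefficient of $d$. Since $r\equiv x$ modulo $q$, we have $x^3(2d_n-\mathcal Kd_n)\in\mathcal O$. Hence $x^3d_n\in\mathcal O$, which contradicts $d_n=O(x^{-4})$. ∎

### The wave equation

Since $U=D^2P$, the element $D^2\eta-U\partial^2\eta$ of $\mathcal W$ is $O(x^{-4})$. Therefore
$$D^2\eta=U\,\partial^2\eta.\tag{10}$$
Applying $\mathcal J$ gives $D^2\zeta=U\partial^2\zeta$. Comparing leading poles in (9), we obtain $U=\beta^2s$. As $dq/q=ds/(\beta s)$,
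$$\frac{\phi(K_n)}n=\operatorname{Res}_{q=0}\frac{U\,dq}{q^{n+1}}=\operatorname{Res}_{s=0}\frac{\beta\,e^{nR(s)}\,ds}{s^n}.$$
This proves Theorem 1. ∎

Equation (10) says that $D^2\mu(a)=U\mu(a'')$ for all polynomials $a$. Hence the series $u$ of the introduction is
$$u(z)=\mu(e^{z\xi}).\tag{11}$$

## 5. Proof of Theorem 3

We first determine $C$ and $\mu_1$.

**Lemma 10.** *For all polynomials $a,b$,*
$$C(a',b)+C(a,b')=D\mu(a')\cdot\mu(b'')+\mu(a'')\cdot D\mu(b').\tag{12}$$
*Moreover,*
$$D\,C(e^{z\xi},e^{-z\xi})=z^2\big(uD^2u-(Du)^2\big).\tag{13}$$

*Proof.* Put $\chi_a=C(\ell,a)$, which is $O(x^{-2})$ by (5). In Lemma 7, subtract $\langle\hat\mu(a)\rangle$ times the first expression from the second. By (4), the coefficient of $\hbar^2$ gives
$$Y\chi_a+\tilde Y\big(\mathcal K\chi_a-\chi_a+a''(x)\big)\in\mathcal O.$$
Substitute $Y=(T+rM)/2$ and $\tilde Y=(T-rM)/2$. Since $M$ is a unit,
$$\mathcal J\chi_a-a''(x)\in r^{-1}\mathcal O.\tag{14}$$

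Take $a=e^{z\xi}$ and apply $z-\partial$, which kills $a''(x)$. We find that $d=(z-\partial)\chi_a$ lies in $\mathcal W$. It is $O(x^{-2})$, and it is divisible by $q$ because $C$ vanishes at $q=0$. We also have
$$\partial^2\eta=-x^{-2}+O(x^{-4}),\qquad D\partial\eta=2(DP)x^{-3}+O(x^{-5}),$$
where $DP$ is $q$ times a unit. By Lemma 9, $d=\alpha_1\partial^2\eta-\alpha_2D\partial\eta$ for some $\alpha_1,\alpha_2\in\Bbbk$.

Now $\partial_\xi\ell=-\partial\ell$. Comparing coefficients of powers of $x$ therefore gives
$$zC(b,a)+C(b',a)=\alpha_1\mu(b'')+\alpha_2D\mu(b')$$
for every polynomial $b$. For $b=e^{w\xi}$, with $w$ a new variable, this reads
$$(z+w)\,C(e^{z\xi},e^{w\xi})=\alpha_1w^2u(w)+\alpha_2\,w\,Du(w).$$
By (5), the coefficient of $w^2$ gives $\alpha_1=zDu(z)$. Setting $w=-z$ then gives $\alpha_2=z^2u(z)$. This is the generating series form of (12).

Apply $D$, use $D^2u=z^2Uu$, and divide by $z+w$:
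$$D\,C(e^{z\xi},e^{w\xi})=zw\,Du(z)Du(w)+z^2w^2\,Uu(z)u(w).$$
Setting $w=-z$ gives (13). ∎

**Lemma 11.** *We have $\mu_1(e^{z\xi})=z^2\big(u\,DF_1+\frac1{12}Du\big)$.*

*Proof.* Put
$$\eta_1=\mu_1(\ell),\qquad\gamma=\tfrac12C(\ell,\ell),\qquad\tilde\gamma=t_1+\tfrac12C(\tilde\ell,\tilde\ell),\qquad\Gamma=\gamma+\tilde\gamma.$$
All four series are even in $x$. By (4), the $\hbar^2$-coefficient of the first expression in Lemma 7 gives
$$Y(\eta_1+\gamma)+\tilde Y(\mathcal K\eta_1-\eta_1+\tilde\gamma)\in\mathcal O.$$
Equivalently,
$$rM(\mathcal J\eta_1+\gamma-\tilde\gamma)+T\,\Gamma\in\mathcal O.$$

Write $\Psi(x-\xi)=\sum_j\psi_j(x)\xi^j$. Multiply (14) for $a=\xi^j$ by $\psi_j(x)$ and sum over $j$. This gives
$$2C(\ell,\Psi(x-\xi))-C(\Psi(x-\xi),\Psi(x-\xi))-\Psi''(0)\in r^{-1}\mathcal O.$$
Since $\Psi''(0)=2t_1$, the left side is $2(\gamma-\tilde\gamma)$. Hence
$$rM\,\mathcal J\eta_1+T\,\Gamma\in\mathcal O.\tag{15}$$

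We next find the leading pole of $\Gamma$. Both $\ell$ and $\tilde\ell$ depend only on $x-\xi$, so (12) gives
$$\partial\Gamma=D\partial\eta\cdot\partial^2\eta+D\partial\tilde\eta\cdot\partial^2\tilde\eta\equiv\tfrac12\,D\partial\zeta\cdot\partial^2\zeta\pmod{\mathcal O}.$$
The congruence holds because $\eta+\tilde\eta\in\log q+\mathcal O$. Thus $\partial\Gamma$ is an odd element of $r^{-6}\mathcal O$. Repeated division by $r^2$ gives
$$\partial\Gamma\equiv x(b_3r^{-6}+b_2r^{-4}+b_1r^{-2})\pmod{\mathcal O},\qquad b_i\in\Bbbk.$$
A derivative of an element of $\mathcal A$ has no $x^{-1}$ term, so $b_1=0$. By (9), $b_3\equiv-\frac14\beta x^2B^2$ modulo $r^2\mathcal O$. Integrating,
$$\Gamma\equiv\tfrac1{16}\beta x^2B^2r^{-4}\pmod{r^{-2}\mathcal O}.\tag{16}$$

Multiply the identity $Y\tilde Y\,\partial\zeta=\tilde Y\partial Y-Y\partial\tilde Y$ by $4r$ and reduce modulo $r^2\mathcal O$. We get $T^2B\equiv2xTM$. Since $T$ is $x$ times a unit, it follows that $TB\equiv2xM$. Now (15), (16) and (9) give
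$$\mathcal J\eta_1\equiv-\tfrac18\beta x^3Br^{-5}\equiv\tfrac1{12}D\partial^2\zeta\pmod{r^{-3}\mathcal O}.$$
Therefore
$$\eta_1-\tfrac1{12}D\partial^2\eta-(DF_1)\,\partial^2\eta\in\mathcal W.$$
This element is even in $x$, and its $x^{-2}$ coefficient vanishes by (5). So it is zero by Lemma 9. That is, $\mu_1(a)=DF_1\cdot\mu(a'')+\frac1{12}D\mu(a'')$ for all $a$. ∎

*Proof of Theorem 3.* By (6),
$$\partial_k\log Z=\Big\langle\sum_\square(\hbar h)^{2k}\Big\rangle=(2k)!\,[z^{2k}]\,\frac{\langle\hat\mu(e^{z\xi})\hat\mu(e^{-z\xi})\rangle-1}{8\sinh^2(\hbar z/2)}.$$
By (11), the numerator is
$$v-1+\hbar^2\big(2u\,\mu_1(e^{z\xi})+C(e^{z\xi},e^{-z\xi})\big)+O(\hbar^4).$$
The denominator is $2\hbar^2z^2(1+\hbar^2z^2/12+\cdots)$.

The coefficient of $\hbar^{-2}$ gives $\partial_kF_0=\frac{(2k)!}2v_{k+1}$. By (3), this proves the first formula.

The coefficient of $\hbar^0$, together with Lemma 11 and $G=24F_1$, gives
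$$\partial_kG=(2k)!\,[z^{2k}]\Big(v\,DG+Dv-(v-1)+12z^{-2}C(e^{z\xi},e^{-z\xi})\Big).$$
The sum of the last three terms vanishes at $q=0$. By (13), its image under $D$ is $14uD^2u-10(Du)^2-2uDu$. So this sum equals $g$. ∎

## 6. Proof of Theorem 2

In this section and the next, a prime denotes $D$. The equation $u''=z^2Uu$ implies
$$v'''=z^2(4Uv'+2U'v),\qquad g'+v'=24z^2Uv-5v''.\tag{17}$$
The first identity and Theorem 3 give
$$\partial_kU=(2k)!\,(v_kU'+2v_k'U).\tag{18}$$

Put
$$\Theta=1-G',\qquad \Xi=U''+2U\Theta'-U'\Theta.$$
We must show that $\Xi=0$.

Fix $k\ge1$. Let a dot denote $\partial_k/(2k)!$, and put $V=v_k$ and $W=Uv_{k-1}$. Theorem 3, (17) and (18) give
$$\dot U=VU'+2V'U,\qquad\dot\Theta=(V\Theta)'+5V''-24W,\qquad UV'''=4UW'-2U'W.$$
Differentiating, we get
$$(U'')^{\textstyle\cdot}=VU'''+4V'U''+5V''U'+2V'''U.$$
For $Q=2U\Theta'-U'\Theta$ we get
$$\begin{aligned}\dot Q&=VQ'+4V'Q+10UV'''-5U'V''-12(4UW'-2U'W)\\&=VQ'+4V'Q-2UV'''-5U'V''.\end{aligned}$$
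Adding these two equations,
$$\partial_k\Xi=(2k)!\,(v_k\Xi'+4v_k'\Xi)\qquad\text{for all }k.$$
At $t=0$ we have $U=q$ and $G=0$, so $\Xi=0$ there. Induction on the total degree in $t$ now gives $\Xi=0$. The recursion in Theorem 2 is the coefficient of $q^{n+1}$. ∎

## 7. Proof of Theorem 4

Call $P_n$ and $G_n$ the *generators*. They have weights $n-1$ and $n$, and $P_1=1$. Let $\mathcal C\subset\mathbb Q[t_1,t_2,\dots]$ be the set of polynomial expressions in the generators with nonnegative rational coefficients.

Applying $\partial_k$ to $\phi(X)$ inserts $p_k$ into the integral. Applying $\varepsilon=\frac12(\partial_1^2-\partial_2)$ inserts $c_4$. We give $\partial_k$ weight $k$ and $\varepsilon$ weight $2$.

**Lemma 12.** *Each of these operators preserves $\mathcal C$. An operator of weight $k$ sends a generator of weight $e\ge k$ into $\mathbb Q_{>0}P_{e-k+1}+\mathcal C$.*

*Proof.* **The operators $\partial_k$.** Since $u_k''=Uu_{k-1}$, both $u_k$ and $v_k$ are sums of all the monomials
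$$P_{a_1}\cdots P_{a_k}\,q^{a_1+\dots+a_k}$$
with strictly positive coefficients. The same holds for $g_k$ with $k\ge1$. Indeed, if $u=\sum_i\mathsf u_i(z)q^i$, then
$$g'=\sum_{i,j\ge0}\big(5(i-j)^2+(2i^2-i)+(2j^2-j)\big)\,\mathsf u_i\mathsf u_j\,q^{i+j},$$
and the bracket is positive unless $i=j=0$. Theorem 3 and the Leibniz rule show that $\partial_k$ preserves $\mathcal C$. The second assertion follows by taking all but one of the indices $a_i$ equal to $1$.

**The operator $\varepsilon$.** We have
$$\varepsilon(\varphi\psi)=\varphi\,\varepsilon\psi+\psi\,\varepsilon\varphi+\partial_1\varphi\,\partial_1\psi,$$
so it suffices to treat the generators.

The sums below run over $a,b,c\ge1$. Put $m=a+b$ and $\theta=(a^2+b^2)/m^2$, so that $\frac12\le\theta<1$. From the definitions,
$$v_1=2P,\qquad v_2=\sum(1+\theta)P_aP_bq^m,$$
$$g_1=14P'-2P,\qquad g_2=\sum\big((19\theta-5)m-1-\theta\big)P_aP_bq^m.$$
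Theorem 3 and (18) give
$$\partial_1P=v_2',\qquad\partial_1U=4PU'+8P'U,\qquad\partial_1G=4PG'+28P'-4P,$$
$$\partial_2U=24(v_2U'+2v_2'U),\qquad\partial_2G=24(v_2G'+g_2).$$
Substituting and symmetrising in $a,b$, we obtain
$$\varepsilon U=\sum\big(2(2m+c)\rho+16ab\big)P_aP_bU_c\,q^{m+c},$$
$$\varepsilon G=\sum2c\rho\,P_aP_bG_c\,q^{m+c}+\sum2\rho_0\,P_aP_b\,q^m,$$
where
$$\rho=(m-6)(1+\theta)+2m+4c,$$
$$\rho_0=(7+21\theta)m^2+(27-115\theta)m+6(1+\theta).$$

Clearly $\rho>0$ for $m\ge6$. For $2\le m<6$ we have $\rho>2(m-6)+2m+4\ge0$.

For $m=2$ we have $\theta=1/2$ and $\rho_0=18$. For $m=3$ we have $\theta=5/9$ and $\rho_0=200/3$. For $m\ge4$ we have $\rho_0>(55-31\theta)m>0$.

All coefficients in $\varepsilon U$ and $\varepsilon G$ are therefore strictly positive. Since $U_n=n^2P_n$, both assertions follow. ∎

*Proof of Theorem 4.* We have $\phi(K_{d+1})=(d+1)^3P_{d+1}$ and $\phi(S^{[d]})\in G_d+\mathcal C$. By Lemma 12,
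$$\int_Xc_4^b\,p_{k_1}\cdots p_{k_l}\,e^{\sum t_kp_k}=\varepsilon^b\partial_{k_1}\cdots\partial_{k_l}\,\phi(X)\in\mathbb Q_{>0}P_{j+1}+\mathcal C.$$
Now set $t_k=(-1)^{k-1}/k$. Then $e^{\sum t_kp_k}$ is the total Chern class, so the left side is the number in the theorem. The genus $\phi$ becomes the Euler number, so every generator takes a positive value:
$$P_n=\sigma(n),\qquad G_n=24\sigma(n)/n.$$
Hence the left side is positive. ∎

## 8. Proof of Theorem 5

This argument is independent of the previous sections. It is in the spirit of the fixed point theorems of Haution [H].

Let a finite abelian group act on a smooth complex projective variety $X$. We claim that every Chern number of $X$ is the degree of an invariant zero-cycle with integer coefficients.

Let $\mathcal L$ be an equivariant line bundle and $V$ an irreducible subvariety. The stabiliser of $V$ acts on the complex vector space of rational sections of $\mathcal L|_V$. Being finite and abelian, it has an eigenvector. The divisor of this section is invariant under the stabiliser. Summing its translates over the orbit of $V$, we see that $c_1(\mathcal L)\cap-$ preserves the subgroup of the Chow group represented by invariant cycles.

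Equivariant flat pull-back and proper push-forward also preserve invariant cycles. Apply these facts to $\mathcal O(1)$ on $\mathbb P(T_X)$. It follows that the Segre classes of $T_X$ preserve this subgroup. The Chern classes are integer polynomials in the Segre classes, so the claim follows.

The group $A[n]$ of $n$-torsion points has order $n^4$ and acts on $K_n$ by translation. The stabiliser of a subscheme of length $n$ acts freely on its support and preserves the local lengths. Its order therefore divides $n$. So the cardinality of every orbit is divisible by $n^3$, and hence so is the degree of every invariant zero-cycle. ∎

The exponent $3$ cannot be raised, since $e(K_n)=n^3(n+1)$ for prime $n$.
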